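\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Chaotic oscillations at every pulse amplitude in FitzHugh-Nagumo systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic FitzHugh-Nagumo oscillator driven by periodic rectangular pulses. For every pulse amplitude, we prove that there is an open set of pulse timings for which the singular limit is globally chaotic: all orbits enter an interval on which an iterate of the stroboscopic map is uniformly expanding. For amplitudes below $4/3$, we obtain the Lyapunov exponent and the onset of chaos explicitly, to leading order in the detuning. We then show that, for every amplitude, the full two-dimensional system has homoclinic tangencies and strange attractors. These results extend, with proofs, the numerical observation of chaos by Barbosa and Saa.
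\end{abstract}

\end{frontmatter}

\section{Introduction}

A standard model for a periodically stimulated neuron is the FitzHugh-Nagumo system
\begin{equation}\label{fhn}
\eps\dot v=f(v)-w+\psi(t),\qquad \dot w=v-\delta w,\qquad f(v)=v-\frac{v^3}{3}.
\end{equation}
The input alternates between pulses $\psi=A$ of length $d$ and pauses $\psi=0$ of length $\theta$, so its period is $T=d+\theta$. We write $b=2/3$ and $c=A-b$, and assume throughout that
\begin{equation}\label{hyp}
A>0,\qquad 0\le\delta<1,\qquad \delta(A+b)<1 .
\end{equation}
These are the standing hypotheses of Barbosa and Saa \cite{BS}: for both values of the input, the only equilibrium lies in $|v|<1$. In the van der Pol case $\delta=0$ they allow every $A>0$.

In the singular limit $\eps\to0$, a state is a pair $(\pm,w)$, where the sign tells which outer branch $\pm v\ge1$ of the cubic is occupied. Let $s(x)\ge1$ solve $f(s)=b-x$ for $x\ge0$. This function is increasing and strictly concave, with $s(2b)=2$ and $s(x)=1+\sqrt x+O(x)$ near $0$. For $\psi=a\in\{0,A\}$ we have $\dot w=R_a(w)$ on the branch $+$ and $\dot w=-L_a(w)$ on the branch $-$, where
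\begin{equation}\label{speeds}
\begin{aligned}
R_a(w)&=s(a+b-w)-\delta w, & w&\le a+b,\\
L_a(w)&=s(w-a+b)+\delta w, & w&\ge a-b .
\end{aligned}
\end{equation}
These speeds are positive by (\ref{hyp}). The sign flips, with $w$ unchanged, when the state reaches a fold $(\pm,a\pm b)$ or when a switch of the input leaves it beyond a fold. We denote by $F$ the map from the onset of one pulse to the onset of the next, and by $P_\eps$ the corresponding map of (\ref{fhn}).

Barbosa and Saa \cite{BS} computed the singular map numerically, sampling at the ends of the pulses. For $\delta=0$, $A=3/4$, $\theta=1/2$ and $T=4$ they found a region with Lyapunov exponent about $0.289$, coexisting with a stable fixed point. In a scan at fixed timing they saw chaos for $0.65\lesssim A\lesssim0.83$. Chaos in piecewise linear versions of the model is analyzed in \cite{OX,CO,DSS}, and piecewise expanding maps have long been used for simpler driven oscillators \cite{TMC}. For $\eps>0$, the theorems of Levi \cite{Levi} and Haiduc \cite{Hai} on forced relaxation oscillators give horseshoes, which are not attractors. The closest work on attractors is that of Guckenheimer, Wechselberger and Young \cite{GWY}. They give general sufficient conditions, based on the smooth convergence of return maps, and illustrate them numerically on a variant of the forced van der Pol equation.

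Here we treat the cubic system itself, in the whole range (\ref{hyp}). We call $F$ \emph{globally chaotic} if there is an interval $W$ of states such that $F(W)\subset W$, every orbit enters $W$, and
\begin{equation}\label{exp}
|(F^n)'|\ge Ce^{\lambda n}\quad\text{on }W,\qquad n\ge1,
\end{equation}
for some $C,\lambda>0$. Statements about derivatives exclude the countably many orbits that meet a corner or a discontinuity. In our examples $F|_W$ has finitely many monotone $C^1$ branches. On each of them $|F'|$ is a product of ratios of the monotone speeds (\ref{speeds}), so $1/|F'|$ has bounded variation. For such maps, (\ref{exp}) implies that there are finitely many ergodic absolutely continuous invariant probabilities, and that almost every orbit is distributed according to one of them \cite{LY,HK}. In particular, no stable oscillation coexists with the chaotic ones.

\begin{theorem}\label{main}
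For all $A$ and $\delta$ satisfying (\ref{hyp}) there is a nonempty open set $\mathcal U$ of timings $(\theta,d)$ with the following properties.
\begin{enumerate}
\item[(i)] $F$ is globally chaotic for every $(\theta,d)\in\mathcal U$.
\item[(ii)] There are a segment in $\mathcal U$ and $\eps_0>0$ such that, for every $0<\eps<\eps_0$, the maps $P_\eps$ generically unfold along this segment a quadratic homoclinic tangency of a dissipative periodic saddle. For all but countably many such $\eps$, the map $P_\eps$ has a strange attractor with an SRB measure for a subset of the segment of positive Lebesgue measure.
\end{enumerate}
\end{theorem}

An SRB (Sinai-Ruelle-Bowen) measure has a positive Lyapunov exponent and describes the orbits of a set of initial conditions of positive area. Part (i) is proved in the next section, in a quantitative form, and part (ii) in Section 3. The longer estimates are in the Appendices.

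\section{The singular map and its Lyapunov exponent}

For constant input $a$, the singular system has a relaxation cycle filling $|w-a|\le b$. We call it the $a$-cycle. Its period is
\[
T_a=\int_{a-b}^{a+b}\Big(\frac1{R_a}+\frac1{L_a}\Big)dw .
\]
The two cycles share an interval of levels, $c\le w\le b$, exactly when $A<4/3$. The mechanism of chaos differs on the two sides of this value.

\subsection{Amplitudes $A<4/3$}

We take the pulse slightly shorter, and the pause slightly longer, than the corresponding natural period:
\begin{equation}\label{timing}
d=T_A-h,\qquad \theta=T_0+rh,\qquad r>0,\quad 0<h\ll1 .
\end{equation}
A pulse then moves a point of the $A$-cycle \emph{backward} by the time $h$. Define the phase
\[
\phi(+,w)=-\int_w^b\frac{du}{R_0(u)},\qquad \phi(-,w)=\int_w^b\frac{du}{L_0(u)} .
\]
It parametrizes the $0$-cycle by time and vanishes at the jump from $(+,b)$ to $(-,b)$. Put $\phi_\pm=\phi(\pm,c)$, so that $\phi_+<0<\phi_-$.

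During a pulse, $\dot\phi$ equals $Y_+=R_A/R_0$ or $Y_-=L_A/L_0$, which we regard as functions of $\phi$. By (\ref{speeds}) and the concavity of $s$,
\[
R_A>R_0,\quad R_0'<R_A'<0,\qquad L_A<L_0,\quad L_A'>L_0'>0 .
\]
Hence both ratios increase with $w$, and their end values
\[
y_1=\frac{L_A(c)}{L_0(c)},\quad y_2=\frac{L_A(b)}{L_0(b)},\quad
y_3=\frac{R_A(b)}{R_0(b)},\quad y_4=\frac{R_A(c)}{R_0(c)}
\]
satisfy $0<y_1<y_2<1<y_4<y_3$. Set
\[
\sigma=\frac{L_A(c)}{R_A(c)}=\frac{1+\delta c}{2-\delta c},\qquad r_1=\frac{y_1y_4}{y_1+y_4}.
\]
If $c>0$, then $\delta c<(A-b)/(A+b)<1/3$. Thus $\delta c<1/3$ and $0<\sigma<1$ in all cases. For $r<y_1$ define
\begin{align}
\Lambda(r)&=\sigma\,\frac{y_1}{y_4}\,\frac{(y_2-r)(y_4-r)}{(y_1-r)(y_3-r)},\label{Lam}\\
I(r)&=\int_c^b\Big(\frac1{R_A-rR_0}+\frac1{L_A-rL_0}\Big)dw .\notag
\end{align}

\begin{proposition}\label{small}
The equation $\Lambda(r)=1$ has exactly one root $r_c$ in $(r_1,y_1)$, with $\Lambda<1$ on $(r_1,r_c)$ and $\Lambda>1$ on $(r_c,y_1)$. For the timing (\ref{timing}), the upper and lower limits of $n^{-1}\ln|(F^n)'|$ along every orbit equal
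\begin{equation}\label{lyap}
h\left(\frac{\ln\Lambda(r)}{I(r)}+o(1)\right),\qquad h\to0,
\end{equation}
uniformly in the orbit and in $r$ on compact subsets of $(r_1,y_1)$. On each compact subset of $(r_c,y_1)$, the map $F$ is globally chaotic for all small $h$. For fixed $r>y_1$ and small $h$, it has a stable fixed point.
\end{proposition}

Both ends of the window $r_c<r<y_1$ are therefore sharp as $h\to0$. For example, if $\delta=0$, $A=2/3$ and $\rho=\sqrt3\,r$, then
\[
\Lambda=\frac{(3-2\rho)(2-\rho)}{8(1-\rho)(3-\rho)},
\]
and the window is $(25-\sqrt{193})/12<\rho<1$.

The proof uses the following lemma, proved in Appendix A. It requires little smoothness, because $Y_\pm$ have square-root singularities at the folds.

\begin{lemma}\label{drift}
Let $Y$ be absolutely continuous on a compact interval, and let $0<r<\min Y$. Let $\Psi^t$ be the flow of $\dot\phi=-Y(\phi)$, and put $G=\Psi^h+rh$. For orbit segments $\phi_j=G^j(\phi_0)$, $0\le j\le n$, we have, as $h\to0$,
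\begin{align}
nh&=\int_{\phi_n}^{\phi_0}\frac{d\phi}{Y-r}+o(1),\label{d1}\\
(G^n)'(\phi_0)&=\frac{Y(\phi_n)-r}{Y(\phi_0)-r}+o(1),\label{d2}\\
\partial_rG^n(\phi_0)&=(Y(\phi_n)-r)\int_{\phi_n}^{\phi_0}\frac{d\phi}{(Y-r)^2}+o(1).\label{d3}
\end{align}
The errors are uniform in the segment and locally uniform in $r$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{small}]
In Appendix A we check that $\Lambda(r_1)<1$. Also $\Lambda\to\infty$ as $r\uparrow y_1$, and $\Lambda=1$ is a quadratic equation. This gives the first assertion.

Let $r_1<r<y_1$, and let $W$ be the arc $\phi_+\le\phi\le\phi_-+rh$ of the $0$-cycle. Appendix A also shows that every orbit enters $W$. Let $\Psi_\pm^t$ be the flows of $-Y_\pm$, and put
\[
G_\pm=\Psi_\pm^h+rh,\qquad \phi_*=\Psi_+^{-h}(\phi_+)=\phi_++hy_4+o(h).
\]
A pause adds $rh$ to the phase. This remains true for states $(-,w)$ with $w$ slightly above $b$, which join the $0$-cycle during the pause. So $F$ has four branches on $W$.
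\begin{enumerate}
\item[(a)] For $0<\phi<\phi_-$, we have $F(\phi)=G_-(\phi)<\phi$.
\item[(b)] For $\phi_*<\phi<0$, we have $F(\phi)=G_+(\phi)\in(\phi_++rh,\phi)$.
\item[(c)] For $\phi_+<\phi<\phi_*$, write $\phi=\Psi_+^{-u}(\phi_+)$ with $0<u<h$. Going back by $h$ along the $A$-cycle crosses its jump at $w=c$. Hence
\[
F(\phi)=\Psi_-^{h-u}(\phi_-)+rh,\qquad F'=y_1/y_4+o(1).
\]
\item[(d)] For $\phi>\phi_-$, the state is $(-,w)$ with $w<c$. The pulse flips it to $(+,w)$, from which it reaches $(+,c)$ after the time $u=\int_w^c dw/R_A=O(h)$. Hence
\[
F(\phi)=\Psi_-^{h+u}(\phi_-)+rh,\qquad
F'=-y_1\frac{L_0(c)}{R_A(c)}+o(1)=-\sigma+o(1).
\]
\end{enumerate}
These formulas give $F(W)\subset W$. An orbit that passes from (b) to (c) lands in
\[
V=(\phi_++rh,\ \phi_*),
\]
where $u\ge rh/y_4+o(h)$. Its next iterate satisfies
\[
F(\phi)-\phi_-\ge h\big(r+ry_1/y_4-y_1\big)+o(h)>0,
\]
because $r>r_1$, and so lies in (d). Branch (d) sends it into (a), within $O(h)$ of $\phi_-$, because $r<y_1$.

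After a transient, every orbit therefore repeats the same circuit. It drifts through (a) from $\phi_-+O(h)$ to $O(h)$, drifts through (b) to $\phi_++O(h)$, and then takes one step (c) and one step (d). By (\ref{d1}), a circuit lasts $(I+o(1))/h$ periods. By (\ref{d2}), its derivative is
\[
\frac{y_2-r}{y_1-r}\cdot\frac{y_4-r}{y_3-r}\cdot\frac{y_1}{y_4}\cdot(-\sigma)+o(1)=-\Lambda+o(1).
\]
The derivative along an incomplete circuit is bounded away from $0$ and $\infty$. This proves (\ref{lyap}), and also (\ref{exp}) when $\Lambda>1$.

Finally, the formula in (d) holds for $r>y_1$ as well. In the variable $x=(\phi-\phi_-)/h>0$ it converges in $C^1$ to $x\mapsto r-y_1-\sigma x$, which has a stable fixed point with $x>0$.
\end{proof}

\subsection{Amplitudes $A\ge4/3$}

Now $c\ge b$, and a pulse puts every state with $w\le b$ on the branch $+$. For these states we may forget the sign. Here we use fast forcing:
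\[
\theta=h,\qquad d=\eta h\,\frac{R_0(b)}{R_A(b)},\qquad
0<\eta<\kappa:=\frac{L_0(b)}{R_0(b)}=\frac{2+\delta b}{1-\delta b}.
\]
Note that $\kappa\ge2$.

\begin{proposition}\label{large}
Suppose that $\omega=(1+\eta)/(1+\kappa)$ is not a rational number with denominator at most $1+\kappa$. Then $F$ is globally chaotic for all small $h$, locally uniformly in $\eta$.
\end{proposition}

\begin{proof}
Let $W=[b-hL_0(b),b]$. Above the level $b$, a pulse raises $w$ by at most $dR_A(b)=\eta hR_0(b)<hL_0(b)$. In a pause, $w$ falls on the branch $-$ with speed at least $L_0(b)$ above $b$, and at most $L_0(b)$ below $b$. So in one period a state with $w>b$ either enters $W$ or falls by at least $(\kappa-\eta)hR_0(b)$. A state with $w\le b$ ends the period in $W$ if it reaches $b$, and otherwise rises by at least $hR_0(b)$. Thus $W$ is invariant and every orbit enters it.

Put $x=(w-b)/(hR_0(b))\in[-\kappa,0]$. The level $b$ is not reached, is reached in the pause, or is reached in the pulse. Accordingly, as $h\to0$, the map $F$ converges uniformly to the continuous map
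\begin{equation}\label{g}
g(x)=\begin{cases}
x+\eta+1,& x\le-1-\eta,\\
-\kappa(x+\eta+1),& -1-\eta\le x\le-\eta,\\
x+\eta-\kappa,& x\ge-\eta .
\end{cases}
\end{equation}
The break points converge too. So do the derivatives of each branch in $x$ and $\eta$, since they are products of ratios of the continuous speeds (\ref{speeds}).

Outside $B=(-1-\eta,-\eta)$, the map $g$ is the rotation by $1+\eta$ modulo $1+\kappa$. The arc $B$ has length $1$, so by the hypothesis on $\omega$ every orbit of this rotation meets $B$. By compactness, there is $N$ such that any $N$ consecutive points of an orbit include one in a fixed compact subarc of $B$. For small $h$, any $N$ consecutive steps of $F$ must then use the middle branch at least once. Hence $|(F^N)'|\ge\kappa-o(1)>1$.
\end{proof}

We take for $\mathcal U$ the interior of the set of globally chaotic timings given by Proposition \ref{small} or \ref{large}. This proves Theorem \ref{main}(i).

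\section{Strange attractors of the full system}

Since $F'$ never vanishes, the singular map has none of the quadratic turning points used in \cite{GWY}. For $\eps>0$ such a turning point appears when a pulse begins \emph{during} the fast jump from the fold $o=(+,b)$. We exploit it by placing $o$ on a homoclinic orbit.

Call a piece of a singular solution \emph{regular} if the state reached just before each switch is not a fold, either for the old input or for the new one. Let $\mu$ be one of $\theta$ and $d$, the other being fixed. We say that there is a \emph{loop} at $\mu_0$ if the following hold.
\begin{enumerate}
\item[(L1)] $F$ has a regular repelling periodic point $p$, with continuation $p(\mu)$.
\item[(L2)] Arbitrarily close to $p$ there are states whose solutions are regular until they reach $o$, exactly at the onset of a pulse.
\item[(L3)] The solution that begins a pulse at $o$, on the branch $+$, is regular afterwards, and $F^m(o)=p$ for some $m\ge1$.
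\item[(L4)] In the coordinate $w$, $\partial_\mu\big(F^m(o)-p(\mu)\big)\neq0$ at $\mu_0$.
\end{enumerate}

\begin{lemma}\label{loop}
There is a loop at some point of $\mathcal U$.
\end{lemma}

\begin{proof}
First let $A\ge4/3$. We vary $d$, that is, $\eta$. The state $o$ has $x=0$, and $g(0)=\eta-\kappa$. The middle branch of (\ref{g}) has the repelling fixed point $p=-\kappa(1+\eta)/(1+\kappa)$. The difference $g(0)-p$ has a simple zero at $\eta_0=\kappa^2/(1+2\kappa)$. There
\[
\omega-\frac12=\frac1{2(1+2\kappa)},
\]
so a rational $\omega$ has denominator at least $1+2\kappa$, and Proposition \ref{large} applies. Since $1+\eta_0<\kappa$, the inverse of the middle branch contracts $[-\kappa,0]$ into its interior. It gives a backward orbit of $0$ converging to $p$, whose only nonregular switch is the arrival at $o$. By $C^1$ convergence of the branches, (L1)--(L4) hold for small $h$ at some $\eta$ near $\eta_0$.

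Now let $A<4/3$. We vary $\theta$, that is, $r$. Put
\[
\beta=\frac{y_3-r}{y_2-r}\int_{\phi_+}^0\frac{d\phi}{(Y_+-r)^2},\qquad
\tilde\beta=\int_0^{\phi_-}\frac{d\phi}{(Y_--r)^2},\qquad
\tilde\Lambda=\Lambda-\frac{\tilde\beta}{\beta}.
\]
Near $\phi_-$, the difference $Y_--y_1$ is of exact order $\sqrt{\phi_--\phi}$, so its reciprocal is integrable. By dominated convergence, $(y_1-r)\tilde\beta\to0$ as $r\uparrow y_1$, while $\beta$ and $(y_1-r)\Lambda$ have positive limits. We can therefore fix $r\in(r_c,y_1)$ with $\Lambda>\tilde\Lambda>4$.

The interval $V$ is a fundamental domain of $G_+$, of length $h(y_4-r)+o(h)$. By (\ref{d3}), there are $r_h=r+O(h)$ and $N$ for which $G_+^N(0)$ is its midpoint. Take the initial phase $h(y_2-r)x$ and the parameter $r_h+h\nu/\beta$, with
\[
-1/3\le x\le0,\qquad |\nu|\le1/6 .
\]
By (\ref{d2}) and (\ref{d3}), the $N$th iterate is displaced from the midpoint by
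\[
h(y_4-r)\,\frac{y_2-r}{y_3-r}\,(x+\nu)+o(h).
\]
It stays in $V$, since $y_2<y_3$ and $|x+\nu|\le1/2$.

Continue with the steps (c) and (d) and with $M+j$ applications of $G_-$, where $M$ is the number needed to reach $\phi\le0$ when $x=\nu=0$. By Lemma \ref{drift}, along some sequence $h\to0$ the resulting maps, written in the variable $x$, converge in $C^1$ to
\[
H_j(x,\nu)=x_0-j-\Lambda x-\tilde\Lambda\nu
\]
for each fixed integer $j$, where $x_0$ is a constant. Here we used that one step of $G_-$ near $\phi=0$ lowers $x$ by $1+o(1)$. For the same reason, wherever the value lies in $[-1/3,0]$ the composition is a true iterate of $F$.

Put $p=-1/\Lambda$, and choose $j$ and $|\nu_0|\le1/(2\tilde\Lambda)$ with $H_j(0,\nu_0)=p$. Then
\[
H_{j+1}(x,\nu_0)=p-\Lambda(x-p).
\]
So $p$ is a repelling fixed point of this map, whose inverse contracts $[-1/3,0]$ into its interior. Moreover,
\[
\partial_\nu\big(H_j(0,\nu)-p(\nu)\big)=-\frac{\tilde\Lambda\Lambda}{1+\Lambda}\ne0 .
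\]
These properties persist for small $h$ in the sequence, at some $\nu$ near $\nu_0$. Apart from $o$, the orbits involved visit only interior points of the branches (a)--(d), and are therefore regular. This gives (L1)--(L4).
\end{proof}

From now on $h$ is fixed. The following result is proved in Appendix B.

\begin{proposition}\label{tang}
Suppose there is a loop at $\mu_0$. For all small $\eps>0$, the map $P_\eps$ has a periodic saddle with a quadratic homoclinic tangency at a parameter $\mu(\eps)$, and the tangency is generically unfolded by $\mu$. The function $\mu(\eps)$ is analytic for $\eps>0$. As $\eps\to0$, we have $\mu(\eps)\to\mu_0$, the stable multiplier $m_s$ tends to $0$, and the unstable multiplier $m_u$ tends to that of $p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Lemma \ref{loop} and Proposition \ref{tang} give the tangency on a short segment through $\mu_0$, with $|m_sm_u|<1$.

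We now use the following theorem of Mora and Viana \cite{MV} and Wang and Young \cite[Theorem 9]{WY}. Let a $C^\infty$ family of surface diffeomorphisms generically unfold a quadratic homoclinic tangency of a saddle with nonresonant multipliers and $|m_sm_u|<1$. Then every neighborhood of the tangency parameter contains a set of positive measure for which there is a H\'enon-like strange attractor carrying an SRB measure.

We apply it to an even iterate of $P_\eps$ fixing the saddle, after cutting off the vector field outside a large disc. Nonresonance holds when $\ln|m_u|/\ln|m_s|$ is irrational. Along $\mu=\mu(\eps)$, this ratio is analytic in $\eps$, never vanishes, and tends to $0$ with $\eps$. It is therefore nonconstant, and is rational for only countably many $\eps$.
\end{proof}

\section{Conclusion and final remarks}

The limited range of chaotic amplitudes found in \cite{BS} is an effect of keeping the timing fixed. When the timing is free, the singular system has neither a lower nor an upper amplitude threshold within (\ref{hyp}). Its chaos persists on open sets of timings and can attract all initial states. For $A<4/3$, the onset is given to leading order by a quadratic equation, and the Lyapunov exponent by (\ref{Lam}) and one quadrature.

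The results have three limitations. Our timings differ from those of \cite{BS}, so we do not verify the numerical values reported there. The bounds on $h$ and $\eps$ are not explicit. Finally, the attractors for $\eps>0$ arise near a tangency and may have small basins. We do not know whether global chaos survives for most timings in $\mathcal U$ when $\eps$ is small and positive.

\appendix

\section{Estimates for the singular map}

\begin{proof}[Proof of Lemma \ref{drift}]
We have $\phi_j-\phi_{j+1}=h(Y(\phi_j)-r)+o(h)$ uniformly, so (\ref{d1}) is a statement about Riemann sums. Since $G'(\phi)=Y(\Psi^h\phi)/Y(\phi)$,
\[
\ln(G^n)'(\phi_0)=-\int N_h\,\frac{Y'}{Y}\,d\phi,
\]
where $N_h(\phi)$ is the number of $j<n$ with $\phi\in[\Psi^h\phi_j,\phi_j]$. These intervals have length at most $h\max Y$, and the points $\phi_j$ are at least $h(\min Y-r)$ apart. So $N_h$ is uniformly bounded.

It suffices to consider sequences $h\to0$ along which $r$, $\phi_0$ and $\phi_n$ converge. For continuous $\chi$,
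\[
\int N_h\chi\,d\phi=\sum_{j<n}hY(\phi_j)\chi(\phi_j)+o(1)
=\int_{\phi_n}^{\phi_0}\frac{Y\chi}{Y-r}\,d\phi+o(1).
\]
As $N_h$ is bounded, the equality of the outer terms extends by density to $\chi\in L^1$. Taking $\chi=Y'/Y$ gives (\ref{d2}). Finally, $\partial_rG^n(\phi_0)=h\sum_{j=1}^n(G^{n-j})'(\phi_j)$. Inserting (\ref{d2}) turns this into a Riemann sum for (\ref{d3}).
\end{proof}

\emph{The inequality $\Lambda(r_1)<1$.} Put $s_1=s(A)$ and $s_2=s(2b-A)$. We have $(y_4-r_1)/(y_1-r_1)=y_4^2/y_1^2$ and $(y_2-r_1)/(y_3-r_1)<y_2/y_3$. Therefore
\[
\Lambda(r_1)<\sigma\frac{y_4y_2}{y_1y_3}
=\frac{(s_1+\delta c)(1-\delta b)}{s_1-\delta b}\cdot
\frac{s_2+\delta b}{(s_2-\delta c)(2+\delta b)} .
\]
The first factor is at most $1$ if $c(1-\delta b)\le b(s_1-1)$. This holds because concavity gives $b(s_1-1)\ge A/2\ge\max(c,0)$. The second factor is nonincreasing in $s_2\ge1$. Since $\delta b<2/3$ and $\delta c<1/3$, it is at most
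\[
\frac{1+\delta b}{2+\delta b}\cdot\frac1{1-\delta c}<\frac58\cdot\frac32<1 .
\]

\emph{Every orbit enters $W$ when $A<4/3$.} Every solution enters the strip $-b\le w\le A+b$ and stays there. Since $\int_b^{A+b}dw/L_0<T_0$, it is on the $0$-cycle after each subsequent full pause. If $w\ge c$ at such an onset, the state is in $W$.

Otherwise put $u=\int_w^c dw/R_A$. This is less than the time that the $A$-cycle spends on the branch $+$. So the pulse ends on the $A$-cycle, at some level $w_1\ge c$, a time $u+h$ before the fold $(-,c)$. If $w_1\le b$, the next onset is in $W$. If $w_1>b$, then $L_A<L_0$ gives
\[
u+h\ge\ell+u_1,\qquad \ell=\int_c^b\frac{dw}{L_A},\quad u_1=\int_b^{w_1}\frac{dw}{L_0}.
\]
The next onset has phase $-u_1+rh$ modulo $T_0$. If its level $w_2$ is again below $c$, then the $0$-cycle climbs from $w_2$ to $c$ within the time $u_1$. Hence
\[
\int_{w_2}^c\frac{dw}{R_A}\le\int_{w_2}^c\frac{dw}{R_0}\le u_1\le u-(\ell-h).
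\]
For $h<\ell$, the positive quantity $u$ thus drops by a fixed amount in each period until the orbit enters $W$.

\section{The homoclinic tangency}

Let $X_a$ be the vector field (\ref{fhn}) with $\psi=a$, and let $\Phi_a^t$ be its flow. A point $(v,w)$ is \emph{attracted} if the fast equation $v'=f(v)+a-w$, with $w$ frozen, carries it to an equilibrium with $|v|>1$. Fix a large integer $k$. We write $E$ for any term that is $O(e^{-C/\eps})$, for some $C>0$, together with its derivatives up to order $k$ in all variables except $\eps$. We use two standard facts.

First, a compact arc of an outer branch, without its fold, perturbs to a slow manifold. This manifold has an invariant stable fibration, which extends to compact sets of points attracted to the arc. Both are smooth to any finite order in $(v,w,\eps)$, up to $\eps=0$. After a positive time, and while they stay near the arc, the orbit of a point and that of its base point differ by $E$ \cite{Fen,Jon}.

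Second, the folds are nondegenerate and the speeds (\ref{speeds}) do not vanish there. Solutions starting in a compact set of attracted points therefore converge to singular solutions on bounded time intervals. The convergence is uniform for $w$. For $v$ it is uniform away from $t=0$ and from the jump times \cite{MR,KS}.

The next lemma is in the spirit of the smooth convergence results of \cite{GWY}. We need it also at times that fall inside a jump.

\begin{lemma}\label{factor}
Let $z_0$ be attracted for the input $a$. There are a solution $\gamma_\eps$ of $X_a$ and a function $\Theta_\eps$ near $z_0$, of class $C^k$ in $(z,\eps)$ up to $\eps=0$, such that
\begin{equation}\label{fac}
X_a\Theta_\eps=1,\qquad \Phi_a^t(z)=\gamma_\eps\big(\Theta_\eps(z)+t\big)+E
\end{equation}
for $t$ in any compact subset of $(0,\infty)$. The limit $\Theta_0$ depends only on $w$: it is the singular travel time from the level of $z_0$ along the attracting branch. On compact time intervals without jumps, $\gamma_\eps$ converges in $C^k$ to the singular solution.
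\end{lemma}

\begin{proof}
Let $\gamma_\eps$ start on the slow manifold at the level of $z_0$, and define $\Theta_\eps$ so that $\gamma_\eps(\Theta_\eps(z))$ is the base point of $z$. The first fact gives $X_a\Theta_\eps=1$, and gives (\ref{fac}) at any small time $t_1>0$.

For later times, note that a solution $(\xi,\zeta)$ of the variational equation satisfies
\[
\frac{d}{dt}(\eps\xi^2+\zeta^2)=2f'(v)\xi^2-2\delta\zeta^2
\le\frac2\eps\,\mathbf 1_{\{|v|<1\}}\,(\eps\xi^2+\zeta^2).
\]
By the second fact, solutions starting near $\gamma_\eps(t_1)$ spend a time $o(1)$ in $|v|<1$, uniformly. So the linearized flow from any time to any later time has norm at most $e^{o(1/\eps)}$. By induction and variation of constants, the same bound holds for the derivatives of $\Phi_a^{t-t_1}$ up to order $k+1$. Derivatives in $t$ cost only powers of $1/\eps$. Composing with $\Phi_a^{t-t_1}$ therefore preserves errors of type $E$, which proves (\ref{fac}).

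On an interval without jumps, $\gamma_\eps$ differs by $E$ from a solution on a slow manifold. That solution obeys a regularly perturbed scalar equation, so its uniform convergence implies $C^k$ convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tang}]
At a regular switch the state is attracted for the new input. By Lemma \ref{factor}, the solution maps of (\ref{fhn}) near a regular piece converge in $C^k$, jointly with $\mu$, to the singular ones. These depend only on $w$, with nonzero derivative.

By (L1), $p$ thus continues to a periodic saddle whose multipliers have the stated limits. Local invariant manifolds of a hyperbolic fixed point depend continuously on the map in the smooth topology, also when the limit map is not invertible \cite{PT}. Hence the local unstable manifold converges smoothly to an arc of the branch around $p$, and the local stable manifold to a horizontal segment.

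\emph{The turning point.} Let $s_1=s(A)$ and $R=R_A(b)=s_1-\delta b$. Since $f(s_1)=b-A$,
\[
f(v)+A-b=(s_1-v)\,q(v),\qquad q(v)=\frac{v^2+vs_1+s_1^2}{3}-1 .
\]
From $f(1)=f(-2)=b$ we get
\[
q(-2)=\frac{A}{s_1+2}<\frac AR<\frac{A}{s_1-1}=q(1).
\]
So the convex quadratic $q-A/R$ has a simple zero $v_*\in(-2,1)$ and is positive for $v>v_*$. In particular $q>0$ on $[v_*,s_1]$. Thus $z_*=(v_*,b)$ is attracted, for the input $A$, to the state $(+,b)$. From now on $\Theta_\eps$ denotes the function of Lemma \ref{factor} for $z_*$ and $a=A$.

\emph{The unstable manifold.} Follow an arc of the local unstable manifold along the orbit in (L2), up to the beginning of the last pause. In the limit, $w$ has nonzero derivative along the arc. Apply Lemma \ref{factor} to that pause, and use the argument of $\gamma_\eps$ in (\ref{fac}) as the parameter $\tau$ of the arc. At the next onset the arc is $\gamma^0_\eps(\tau)+E$. Here $\gamma^0_\eps$ is a solution of $X_0$ independent of $\mu$, and $\tau$ covers a fixed interval around the time of the jump from $o$.

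This jump runs from $v=1$ to $v=-2$, so it passes $v_*$. Near $v_*$, the curve $\gamma^0_\eps$ is a graph $w=w_\eps(v)$ with
\[
w_\eps\to b,\qquad w_\eps'=\eps\,\frac{v-\delta w_\eps}{f(v)-w_\eps}.
\]
Hence $w_\eps\to b$ in $C^k$, and the unstable manifold contains an arc $(v,w_\eps(v))+E$.

Put $K_\eps(v)=\Theta_\eps(v,w_\eps(v))$, which tends to $0$ in $C^k$. We have $X_A\Theta_\eps=1$, and $\partial_w\Theta_0=1/R$ at $w=b$. Along the graph, therefore,
\[
\frac{\partial_v\Theta_\eps}{\eps}
=\frac{1-(v-\delta w)\,\partial_w\Theta_\eps}{f(v)+A-w}\longrightarrow\frac1{Rq(v)} .
\]
The graph is an orbit of $X_0=X_A-(A/\eps)\partial_v$, and $\eps\dot v=f(v)-w_\eps$ on it. It follows that
\begin{equation}\label{turn}
\frac{K_\eps'(v)}{\eps}\longrightarrow J(v):=\frac1{f(v)-b}\Big(1-\frac{A}{Rq(v)}\Big)
\quad\text{in }C^1 .
\end{equation}
The function $J$ has a simple zero at $v_*$.

\emph{The stable manifold.} Write the local stable manifold as a graph over $v$, and take as its defining function $w$ minus this graph. Pull this function back along the orbit in (L3), to a small time $t_1$ after the first onset. The result converges smoothly. Pulling back once more by (\ref{fac}), we find that near $z_*$ a piece of the stable manifold is given by
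\[
S_\eps(\Theta_\eps(z),\mu)+E=0,
\]
where $S_\eps\to S_0$ in $C^3$, $\partial_1S_0\ne0$, and $S_0(0,\mu)=F^m(o)-p(\mu)$.

\emph{The tangency.} The intersections of the two pieces are the zeros of
\[
\Delta_\eps(v,\mu)=S_\eps(K_\eps(v),\mu)+E .
\]
By (\ref{turn}), the pair $(\Delta_\eps,\ \eps^{-1}\partial_v\Delta_\eps)$ converges in $C^1$ to
\[
\big(S_0(0,\mu),\ \partial_1S_0(0,\mu)\,J(v)\big).
\]
By (L3) and (L4), this limit has a nondegenerate zero at $(v_*,\mu_0)$. For every small $\eps$ there is thus a unique nearby point with
\[
\Delta_\eps=\partial_v\Delta_\eps=0,\qquad \partial_v^2\Delta_\eps\ne0,\qquad \partial_\mu\Delta_\eps\neq0 .
\]
This is a generically unfolding quadratic homoclinic tangency. For $\eps>0$, the map $P_\eps$, the saddle and compact arcs of its invariant manifolds depend analytically on $(\mu,\eps)$. The implicit function theorem and uniqueness show that $\mu(\eps)$ is analytic.
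\end{proof}

\end{document}
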